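# Critical dimensions for singularities of integrable CR functions on abstract CR manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study metrically thin singularities of $L^p$ CR functions on CR manifolds which are not assumed to be embeddable. In dimension three we determine the critical Hausdorff dimension for every $1\le p<2$ and every type of the Levi form. It depends on the parity of the type. In any dimension $d$, closed sets of dimension less than $d-(q+4)/3$, $q=p/(p-1)$, are $L^p$-removable for every complex vector field, and this is sharp for $4/3\le p<2$. For $p=1$ there are non-removable sets of dimension zero.

## 1. Introduction

An (abstract) CR manifold is a smooth manifold $M$ with an involutive subbundle $\mathcal V\subset\mathbb CTM$ such that $\mathcal V\cap\overline{\mathcal V}=0$. The rank $m\geq1$ of $\mathcal V$ is the CR dimension. A function is CR if the sections of $\mathcal V$ annihilate it in the sense of distributions. A closed set $E\subset M$ is *$L^p$-removable* if every $f\in L^p_{loc}(M)$ which is CR on $M\setminus E$ is CR on $M$. We write $d=\dim M$ and $q=p/(p-1)$. For sets, $\dim$ denotes Hausdorff dimension, with $\dim\emptyset=-\infty$.

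By the general theorem of Harvey and Polking [HP], $E$ is removable if $p>1$ and $H^{d-q}(E)<\infty$. For $p\ge2$ the exponent is already sharp on $\mathbb C\times\mathbb R^{d-2}$. For $p<2$ much more is true on embedded manifolds. After work of Chirka and Stout [CS] on boundaries and of Dinh and Sarkis [DS], Merker and Porten [MP1, MP2] proved that $H^{d-2}(E)=0$ implies $L^1$-removability, provided $M$ and $M\setminus E$ are globally minimal, that is, consist of one CR orbit. Their proof uses analytic discs in the ambient space.

Other known refinements also need extra structure. Hounie and Tavares [HT] treat locally solvable vector fields, and Chousionis and Tyson [CT] treat hypoelliptic operators on Carnot groups. For general abstract CR manifolds, to our knowledge, nothing beyond [HP] was known.

We ask how thin a singularity must be when no embedding is available. It turns out that neither $d-2$ nor $d-q$ is the answer.

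Let first $d=3$. Write a local generator of $\mathcal V$ as $L=X-iY$. Let $\lambda$ be the Levi function, the component of $[X,Y]$ transverse to $X,Y$. The *type* of a point is the least $\ell\ge2$ such that some derivative of $\lambda$ of order $\ell-2$ along $X,Y$ is nonzero there, and is $\infty$ if there is none. The type is independent of the choices and upper semicontinuous. Let $M_\ell$ be the set of points of type $\ell$. For $1\le p<2$ put
$$
\alpha_\ell(p)=\begin{cases}1&\ell\text{ even},\\[2pt] \max\Big\{\dfrac1\ell,\ 1-\dfrac{q-2}{\ell}\Big\}&\ell\text{ odd},\end{cases}
\qquad
\alpha_\infty(p)=\begin{cases}1&p>1,\\ 0&p=1.\end{cases}
$$

Our main result is the following.

**Theorem 1.1.** *Let $1\le p<2$.*

*(a) A closed subset $E$ of a smooth CR manifold of dimension three is $L^p$-removable if $\dim(E\cap M_\ell)<\alpha_\ell(p)$ for all $2\le\ell\le\infty$.*

*(b) For each $2\le \ell\le\infty$ there are such a manifold and a closed set $E\subset M_\ell$ of dimension $\alpha_\ell(p)$ which is not $L^p$-removable.*

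So the critical dimension for the class of all smooth CR three-manifolds is $\min_\ell\alpha_\ell(p)$, an infinite staircase. It equals $(5-q)/3$ for $2<q\le4$, then $1/3$ up to $q=16/3$, then $(7-q)/5$ up to $q=6$, then $1/5$, and so on.

The first slope of the staircase persists in all dimensions, for arbitrary vector fields.

**Theorem 1.2.** *Let $L$ be a complex vector field with $C^2$ coefficients on an open set of $\mathbb R^d$, let $1<p\le2$, and let $E$ be closed with*
$$\dim E<d-\frac{q+4}{3}.$$
*If $f\in L^p_{loc}$ and $Lf=0$ off $E$, then $Lf=0$. In particular such sets are $L^p$-removable in every CR manifold.*

**Theorem 1.3.** *(a) Let $4/3\le p<2$, $m\ge1$ and $d>2m$. There is a smooth CR manifold of dimension $d$ and CR dimension $m$ containing a closed set of dimension $d-(q+4)/3$ which is not $L^p$-removable.*

*(b) For every $d\ge3$ there are a smooth CR manifold $M$ of dimension $d$ and a compact set $E$ of dimension zero which is not $L^1$-removable, although $M$ and $M\setminus E$ are globally minimal.*

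Thus the theorem of Merker and Porten fails without embeddability, however small the dimension of $E$. We do not determine the critical dimension when $d\ge4$ and $1<p<4/3$.

The proof is organized as follows. Section 2 removes singularities by approximate peak functions, and proves Theorem 1.2. At degenerate points of finite type, peak functions need not exist. In section 3 we show that there $Lf$ lives on a surface and that its Fourier transform is small in a certain region. For odd type this region is only a thin neighborhood of a curve. Section 4 proves that such a gap still forces the support to be large, a statement which may have independent interest. Section 5 contains the examples.

## 2. Removal by approximate peak functions

Removal by peak functions was used by Kytmanov and Rea [KR]. Summing them over a covering is an idea of Davie and Øksendal [DO]. We need a version in which they solve the equation only approximately. Everything is local, and $L^t$ denotes the transpose of $L$.

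**Lemma 2.1.** *Let $1<p\le2$. Suppose that to each small ball $B=B(o,r)$, $o\in E$, we can associate a $C^1$ function $h$ and a function $A\ge0$ with*
$$
\operatorname{Re}h\ge0,\qquad \operatorname{Re}h\ge1\ \text{on }2B,\qquad |Lh|\le A(\operatorname{Re}h)^{1/p},\qquad \int A^q\le Cr^s .
$$
*Suppose that $\operatorname{supp}h$ shrinks to $o$ as $r\to0$, and that all this is locally uniform in $o$. If $\dim E<s\le d$, then $E$ is $L^p$-removable for $L$.*

*Proof.* Let $\psi$ be a test function, $E_0=E\cap\operatorname{supp}\psi$ and $\dim E<s'<s$. Cover $E_0$ by finitely many balls $B_j$ centered on $E_0$, with $\sum r_j^{s'}$ small. Take $0\le\theta_j\le1$ equal to $1$ on $B_j$, supported in $2B_j$, with $|\nabla\theta_j|\le C/r_j$. Put
$$
c_j=(d+1)\log(1/r_j),\qquad H=\sum c_jh_j,\qquad \chi=e^{-H}\prod(1-\theta_j).
$$
Then $|\chi|\le1$ and $\chi=0$ near $E_0$. Since $|e^{-H}|\le r_j^{d+1}$ on $2B_j$, Hölder's inequality gives
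$$
|L\chi|\le e^{-\operatorname{Re}H}(\operatorname{Re}H)^{1/p}\Big(\sum c_jA_j^q\Big)^{1/q}+C\sum r_j^d .
$$
As $\sum r_j^{s'}\to0$, we get $L\chi\to0$ in $L^q_{loc}$, and $\chi\to1$ pointwise off $E_0$. Therefore
$$0=\langle Lf,\chi\psi\rangle=\int f\chi\, L^t\psi-\int f\psi\, L\chi\ \longrightarrow\ \langle Lf,\psi\rangle .\qquad\square$$

*Proof of Theorem 1.2.* If necessary, replace $L$ by $L+\partial/\partial\bar z$ on the product with $\mathbb C$, and $E$ by $E\times\mathbb C$. So we may assume that $L,\overline L$ are independent and $k=d-2\ge1$.

Center affine coordinates $(z,t)\in\mathbb C\times\mathbb R^k$ at $o$ with $L(o)=\partial/\partial\bar z$. Then $Lt=az+b\bar z+O(|t|+|z|^2)$ with $a,b\in\mathbb C^k$. Subtract $(\operatorname{Re}a)|z|^2+\operatorname{Re}(b\bar z^2)$ from $t$, and rotate $t=(t_1,t')$. We obtain, with a bounded $\kappa\geq0$,
$$
Lt_1=-i\kappa z+O(|t|+|z|^2),\qquad Lt'=O(|t|+|z|^2).
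$$
Hence $\Phi=r+\kappa|z|^2-it_1$ satisfies $L\Phi=O(|t|+|z|^2)$.

Put $R=r^{1/3}$. Let $\omega\ge0$ be a cut-off adapted to the box
$$|z|\le CR,\qquad |t_1|\le C(r+\kappa R^2),\qquad |t'|\le Cr,$$
equal to $1$ on $2B$. On the box, $|t|+|z|^2\le CR^2$. Thus $|L\omega|\le C/R$ and $|L\Phi|\le C|\Phi|/R$.

For $0<\gamma<1$ take $h=C\omega^q(r/\Phi)^\gamma$. Since $\operatorname{Re}\Phi>0$, we have $\operatorname{Re}h\ge c|h|$. So Lemma 2.1 applies with $A=CR^{-1}|r/\Phi|^{\gamma/q}$ on the box and $A=0$ elsewhere. Using $|\Phi|\ge|t_1|$,
$$\int A^q\le CR^{2-q}r^{k-1+\gamma}=Cr^{\,k-1+\gamma-(q-2)/3}.$$
As $\gamma\to1$ the exponent tends to $d-(q+4)/3$. $\square$

From now until section 5, $M$ is smooth and three-dimensional.

*Normal coordinates.* Let $\Sigma=\{x=0\}$ be a surface with $Lx\ne0$. Normalize $Lx=1$, so that $Xx=1$ and $Yx=0$. Straighten $Y$ on $\Sigma$, and extend the coordinates constantly along $X$. This gives
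$$
L=\partial_x-i(a\,\partial_y+b\,\partial_t),\qquad a,b\text{ real},\qquad a=1,\ b=0\text{ on }\Sigma .
$$
We may take $\lambda=\partial_x(b/a)$, so that $b=a\int_0^x\lambda\,dx$.

Let $o\in\Sigma$, taken as origin, have type at least $\ell$. Then
$$\partial_y^\nu\partial_x^\mu\lambda(o)=Y^\nu X^\mu\lambda(o)=0\qquad(\mu+\nu<\ell-2).$$
Give $x,y,t$ the weights $1,1,\ell$. It follows that
$$
b=\partial_xP_o(x,y)+(\text{terms of weight}\ge\ell). \tag{1}
$$
Here $P_o$ is real, homogeneous of degree $\ell$ and divisible by $x^2$, and $\partial_x^2P_o$ is the part of $\lambda$ of weight $\ell-2$. By (1), $X$ and $Y$ lower weights by at most one. Hence $P_o\neq0$ if the type equals $\ell$.

Every smooth function on $\Sigma$ has a unique *extension of order $N$*: a polynomial $u$ of degree $N$ in $x$, with smooth coefficients, such that $Lu=O(x^N)$. The coefficients are found recursively and are supported in the support of the datum. The same holds for $L^t$.

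Each point lies on a level set of $x$. So these constructions are available at all points, locally uniformly.

**Lemma 2.2.** *If $p>1$, all points of $E$ have type at least $\ell$, and $\dim E<1-(q-2)/\ell$, then $E$ is $L^p$-removable.*

*Proof.* Let $R=r^{1/\ell}$. Let $\omega$ be a cut-off adapted to the box $|x|,|y|\le CR$, $|t|\le Cr$. By (1), $|L\omega|\le C/R$. Apply Lemma 2.1 with $h=\omega^q$ and $A=C/R$ on the box. $\square$

**Lemma 2.3.** *If $E\subset M_2$ and $\dim E<1$, then $E$ is $L^1$-removable.*

*Proof.* Let $Z,W$ be the extensions of order $4$ of $y,t$. After reversing $t$ if necessary, $Z=y+ix+O(2)$ and $W=t+icx^2+O(3)$ with $c>0$, where $O(j)$ means vanishing to order $j$ at $o$. Then $\Phi=-iW+\frac c2Z^2+W^2$ satisfies
$$\operatorname{Re}\Phi=\tfrac c2(x^2+y^2)+t^2+O(3),\qquad L\Phi=O(4).$$
Let $\dim E<\gamma<1$ and $h=C\omega\,(r/(r+\Phi))^\gamma$, where the cut-off $\omega$ near $o$ is independent of $r$. Then $\operatorname{Re}h\ge0$, $\operatorname{Re}h\ge1$ on $2B$, and
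$$|Lh|\le Cr^\gamma,\qquad |h|\le Cr^\gamma\operatorname{dist}(\cdot,o)^{-2}.$$
Repeat the proof of Lemma 2.1 with $\sum c_jr_j^\gamma\to0$. Now $L\chi\to0$ uniformly, and still $\chi\to1$ off $E_0$. $\square$

## 3. Reduction to distributions with spectral gaps

Let $f$ be CR off a set $E$ as in Theorem 1.1(a), and suppose that $g=Lf\ne0$. Replace $E$ by $\operatorname{supp}g$, and let $\ell$ be the least type on $E$.

If $\ell=\infty$, the hypothesis forces $p>1$ and $\dim E<1$. Then Lemma 2.2, applied with a large finite type, gives a contradiction. If $\ell<\infty$, semicontinuity lets us shrink $M$ so that $\emptyset\ne E\subset M_\ell$. In view of Lemmas 2.2 and 2.3, Theorem 1.1(a) is reduced to the following statement.

**Theorem 3.1.** *Let $f\in L^1_{loc}$, and let $g=Lf$ have nonempty support $E\subset M_\ell$, where $3\le\ell<\infty$. Then $\dim E\ge1$ if $\ell$ is even, and $\dim E\ge1/\ell$ if $\ell$ is odd.*

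*Proof.* We shrink $M$ around a point $o_0\in E$ whenever convenient.

*Step one: the position of $E$.* Some derivative of $\lambda$ of order $\ell-3$ along $X,Y$ has a nonzero $X$- or $Y$-derivative at $o_0$. It vanishes on $E$. Take its zero set as $\Sigma$ and use normal coordinates. We may assume that one of two cases occurs.

**(I)** $P_o=c(o)x^\ell$ for all $o\in E$.

**(II)** $E\subset\{x=y=0\}$.

Indeed, if (I) fails, move $o_0$ to a point of $E$ where $\partial_x^2P_o$ depends on $y$. Then some $\partial_x^\mu\partial_y^\nu\lambda$ with $\mu+\nu=\ell-3$ has nonzero $y$-derivative at $o_0$, and it vanishes on $E$. So $E$ lies on a curve $y=\varphi(t)$ in $\Sigma$. Replacing $y$ by $y-\varphi(t)$ preserves the normal form.

Next, $\langle g,\beta\rangle=0$ for every test function $\beta$ vanishing on $E$. To see this, multiply $\beta$ by a cut-off $\theta_\epsilon$ equal to $1$ near $E$, supported within distance $\epsilon$ of $E$, with gradient $O(1/\epsilon)$. The functions $L^t(\theta_\epsilon\beta)$ are uniformly bounded, and their supports shrink to a null set. In particular $g$ may be regarded as a distribution of order at most one on $\Sigma$.

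*Step two: test functions.* We use approximate solutions of the transposed equation, as in Hörmander's proof of non-solvability [Hö].

Call functions $\zeta$ on $\Sigma$ *$\rho$-regular* if
$$|\partial_y^\mu\partial_t^\nu\zeta|\le C_{\mu\nu}\,\rho^{-\mu-\ell\nu}\quad\text{for all }\mu,\nu .$$
Constants below may depend on the $C_{\mu\nu}$, but not on $\rho$.

Let $V_o$ be the homogeneous polynomial of degree $\ell$ with $V_o(0,y)=0$ and $(\partial_x-i\partial_y)V_o=i\partial_xP_o$. Regard $Q_o=\operatorname{Im}V_o$ as a function of $z=y+ix$. Then $\Delta Q_o=\partial_x^2P_o\neq0$. In case (I), $Q_o=P_o$. Reversing $t$ changes the sign of $Q_o$.

**Lemma 3.2.** *Let $\chi\in C^\infty(\mathbb C)$ be supported in a strip $|\operatorname{Im}z|\le C$, and let $h$ be holomorphic near $\operatorname{supp}\chi$. Assume that $\chi,\nabla\chi,h'$ are bounded on $\operatorname{supp}\chi$, and that for all $o\in E$*
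$$Q_o+\operatorname{Re}h\ge-C\ \text{ on }\operatorname{supp}\chi,\qquad Q_o+\operatorname{Re}h\ge c>0\ \text{ on }\operatorname{supp}\nabla\chi .$$
*Fix $A$, $K'$ and $0<\delta\le1/(4\ell)$. Let $\rho$ be small, $\rho^{1+2\delta}\le R\le\rho^{1+\delta/2}$ and $1\le T\le K'\log(1/\rho)$. Let $\zeta$ be $\rho$-regular and supported in $|y-y_o|\le C\rho$, $|t-t_o|\le C\rho^\ell$, where $o\in E$. Then, with $y'=(y-y_o)/R$,*
$$
\big|\big\langle g,\ \zeta\,\chi(y')\exp\big(iTR^{-\ell}t-Th(y')\big)\big\rangle\big|\le C\big(\rho^{-2}e^{-cT}+\rho^A\big).
$$

*Proof.* Move $o$ to the origin and substitute $(\rho x,\rho y,\rho^\ell t)$ for $(x,y,t)$. By (1), $\rho L$ becomes
$$L'=\partial_x-i(\partial_y+\partial_xP_o\,\partial_t)+O(\rho),$$
with the error taken in $C^\infty$ on compact sets. The functions $\zeta$ become bounded in $C_c^\infty$.

For $N\ge\ell$, let $Z,W$ be the extensions of order $N$ of $y,t$ for $L'$. Let $\tilde\zeta$ be that of $\zeta$ for $L'^t$. Comparing the recursions with those of the model field gives
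$$Z=z+O(\rho|x|),\qquad W=t+V_o+O(\rho),\qquad\text{hence}\quad \operatorname{Im}W=Q_o(Z)+O(\rho).$$

Put $r=R/\rho\in[\rho^{2\delta},\rho^{\delta/2}]$. For $|x|\le1$ define
$$\beta=\tilde\zeta\,\chi(Z/r)\exp\big(iTr^{-\ell}W-Th(Z/r)\big).$$
This is a test function supported in $|x|\le Cr$, and it has the required restriction to $\Sigma$. Since $Tr^{-\ell}\rho\le1$, the modulus of the exponential is at most $C\exp\big(-T(Q_o+\operatorname{Re}h)(Z/r)\big)$.

In $L'^t\beta$, either $\chi$ is differentiated or a factor $O(x^N)$ appears. Thus
$$|L'^t\beta|\le Cr^{-1}e^{-cT}+CTr^{N-\ell}e^{CT},$$
and the constant in the last exponent is independent of $N$. The second term is $O(\rho^{A+1})$ if $N$ is large. Finally, $|\langle g,\beta\rangle|\le\rho^{-1}\|f\|_{L^1}\sup|L'^t\beta|$. $\square$

Any $\rho$-regular $\zeta$ supported near $o_0$ is a sum of $O(\rho^{-\ell-1})$ regular pieces, each supported in a box of size $\rho\times\rho^\ell$. The pieces not meeting $E$ contribute nothing, and the lemma applies to the others.

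*Step three: case (II), and case (I) with $\ell$ even.* In case (I) with $\ell$ even, arrange $c(o)>0$. Take $h=0$ and $\chi=\chi_0(\operatorname{Im}z)$, where $\chi_0$ is a cut-off equal to $1$ near $0$.

In case (II), write $Q_{o_0}=\sum q_{\mu\nu}z^\mu\bar z^\nu$. Since it is real and not harmonic, $q_{\mu\nu}\ne0$ for some $\nu\ge\mu\ge1$. Let $F(\xi)=\xi+\epsilon\xi^{\nu-\mu+1}$. The mean of $Q_{o_0}\circ F$ over the unit circle is
$$m_\epsilon=m_0+2\mu\operatorname{Re}(\epsilon q_{\mu\nu})+O(|\epsilon|^2).$$
Choose a small $\epsilon\in\mathbb C$ with $m_\epsilon\ne0$, and reverse $t$ if needed so that $m_\epsilon>0$. The map $F$ is conformal near the closed unit disc. Let $D$ be the image of the disc.

There is $h$ holomorphic near $\overline D$ with $h(0)=0$ and $Q_{o_0}+\operatorname{Re}h=m_\epsilon$ on $\partial D$. Take $\chi=1$ on $D$, supported close to $\overline D$. By continuity, the hypotheses of Lemma 3.2 hold for $o$ near $o_0$.

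In both situations the function tested in the lemma equals $\zeta e^{i\tau t}$ on $E$, with $\tau=TR^{-\ell}$. For large $\tau$, choose
$$T=K\log\tau,\qquad R=(T/\tau)^{1/\ell},\qquad \rho=R^{1/(1+\delta)} .$$
Since $K$ and $A$ are arbitrary, $\langle g,\zeta e^{i\tau t}\rangle$ decreases rapidly as $\tau\to+\infty$, for every fixed test function $\zeta$ near $o_0$.

We now use a theorem of Kozma and Olevskiĭ ([KO], Theorem 1 with $\alpha=1$): *if $S\neq0$ is a distribution on the circle with $\sum_{n<0}|\widehat S(n)|^2<\infty$, then its support has Hausdorff dimension one.* Choose $\zeta$ with $\langle g,\zeta\rangle\ne0$, and let $S$ be the image of $\zeta g$ under $(y,t)\mapsto t \bmod 2\pi$. We obtain $\dim E\ge1$.

*Step four: case (I) with $\ell$ odd.* Rescale $t$ so that $c(o_0)=-1$, and take $h(z)=-iz$. Then $Q_o+\operatorname{Re}h=x+c(o)x^\ell$. The function $x-x^\ell$ is positive on $[-3,-2]$ and on $[\frac13,\frac12]$. So we may take $\chi=\chi_0(\operatorname{Im}z)$, with $\chi_0=1$ on $[-2,\frac13]$ and supported in $[-3,\frac12]$.

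Up to a unimodular constant, the function tested is now $\zeta e^{i(\eta y+\tau t)}$, where $\eta=T/R$ and $\tau=T/R^\ell$. Write $\hat v(\eta,\tau)=\langle v,e^{i(\eta y+\tau t)}\rangle$. Multiply $g$ by a fixed cut-off equal to $1$ near $o_0$. Lemma 3.2 then gives the following property.

> **(G)** For every small $\delta>0$ and every $A$ there is $K>0$ such that, for each $K'>K$, one has $|\widehat{\zeta g}(\eta,\tau)|\le C\rho^A$ for all $\rho$-regular $\zeta$ and small $\rho$, whenever $\tau>0$ and
> $$\rho^{-1-\delta}\le\eta\le\rho^{-1-2\delta},\qquad K\log\tfrac1\rho\le(\eta^\ell/\tau)^{1/(\ell-1)}\le K'\log\tfrac1\rho .$$

The proof is therefore completed by Theorem 4.1 below. $\square$

## 4. Supports of distributions with spectral gaps

**Theorem 4.1.** *Let $\ell\ge3$, and let $g\ne0$ be a compactly supported distribution of order at most one on $\mathbb R^2$ satisfying (G). Then $\dim\operatorname{supp}g\ge1/\ell$.*

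The gap is too thin for a global argument with analytic functions. Instead we apply Hardy space theory once at each scale, in a direction which depends on the scale.

For $0<\sigma<1$ put $I(F)=\int_{\mathbb R^2}|F|^\sigma$, a subadditive functional. The support of $\hat F$ is called the spectrum of $F$. Part (i) of the next lemma is standard (see [Pe]).

**Lemma 4.2.** *Let $F,G$ be Schwartz functions with compact spectra.*

*(i) If both spectra lie in $\{|\eta|\le a,\ |\tau|\le b\}$, then*
$$I(G*F)\le C(ab)^{1-\sigma}I(G)I(F),\qquad \sup|F|^\sigma\le Cab\,I(F).$$

*(ii) If the spectrum of $F$ lies in $\{\eta\le17,\ |\tau|\le8\}$, then $I(G*F)\le C_GI(F)$.*

*Proof.* In case (ii), apply the monotonicity of Hardy space means in a half-plane in each variable. This gives
$$I\big(F(\cdot+iu,\cdot+iv)\big)\le e^{\sigma(17u+8|v|)}I(F)\qquad(u\ge0).$$
By the sub-mean value inequality on bidiscs, $F_1=F(\cdot+2i,\cdot)$ satisfies
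$$\sum_S\sup_S|F_1|^\sigma\le CI(F),$$
where $S$ runs over the unit lattice squares. By Cauchy's theorem, $G*F=G_1*F_1$ with $G_1=G(\cdot-2i,\cdot)$. Splitting the convolution over the squares gives
$$I(G_1*F_1)\le C\sum_S\sup_S|G_1|^\sigma\cdot\sum_S\sup_S|F_1|^\sigma ,$$
which proves (ii). In (i), dilate to $a=b=1$. Then the same bounds hold for $F$ and $G$ themselves, without a shift. $\square$

*Proof of Theorem 4.1.* Suppose that $\dim\operatorname{supp}g<s<1/\ell$.

*Step one: the scales.* Choose $\sigma,\delta>0$ so small that
$$\gamma:=(2\ell+1)\sigma+(\ell+1)\delta<1-\ell s .$$
We shall then fix a large integer $n$, next a large $A$, and finally $K$ as in (G). Put
$$\eta_j=n^j,\qquad\tau_j=\frac{n^{\ell j}}{(Kj\log n)^{\ell-1}},\qquad\rho_j=n^{-j/(1+\delta)} .$$
Take $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\Pi_j$ be the Fourier multiplier $\psi(\eta/\eta_j)\psi(\tau/\tau_j)$, and set
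$$S_j(v)=\eta_j\tau_j\,I(\Pi_jv).$$

*Step two: the gain at one scale.* We claim that for large $j$, and $v=\zeta g$ with $\zeta$ $\rho_j$-regular,
$$S_j(v)\le\theta\,S_{j+1}(v)+Cn^{-j},\qquad\theta=C_\sigma/n, \tag{2}$$
where $C_\sigma$ depends only on $\sigma$ and $\psi$.

Put $\tau'=\tau-\tau_j\eta/\eta_j$, and introduce the sheared multiplier
$$\Gamma_j=\psi(2\eta/\eta_{j+1})\,\psi\big(\tau'/(4\tau_j)\big).$$
For large $n$ we have $\tau_{j+1}\ge(n+8)\tau_j$. Hence $\Pi_j\Gamma_j=\Pi_j$ and $\Gamma_j\Pi_{j+1}=\Gamma_j$. The kernel $G$ of $\Gamma_j$ has $I(G)=C(\eta_{j+1}\tau_j)^{\sigma-1}$. So Lemma 4.2(i) gives
$$I(\Gamma_jv)\le C_\sigma(\tau_{j+1}/\tau_j)\,I(\Pi_{j+1}v).$$

Using a smooth cut-off in $\eta/\eta_j$, split $\Gamma_j=\Gamma_j'+\Gamma_j''$, with $\Gamma_j'$ supported in $\eta\le17\eta_j$ and $\Gamma_j''$ in $\eta\ge16\eta_j$. Then $\Pi_j=\Pi_j\Gamma_j'$. In the frequency variables $(\eta/\eta_j,\tau'/\tau_j)$, the symbol of $\Pi_j$ is independent of $j$, $n$ and $K$. Thus Lemma 4.2(ii) yields
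$$I(\Pi_jv)\le C_\sigma I(\Gamma_j'v)\le C_\sigma I(\Gamma_jv)+C_\sigma I(\Gamma_j''v).$$
After multiplication by $\eta_j\tau_j$, the first term gives $\theta S_{j+1}(v)$.

On the support of $\Gamma_j''$ we have $\eta=\xi\eta_j$ with $16\le\xi\le n$, and $\xi/2\le\tau/\tau_j\le3\xi/2$. Hence
$$Kj\log n\le(\eta^\ell/\tau)^{1/(\ell-1)}\le2nKj\log n .$$
So (G) applies with $\rho=\rho_j$ and $K'=4nK$, and gives
$$|\Gamma_j''v|\le Cn^{(\ell+1)j}\rho_j^A .$$
Outside a fixed disc, the decay of the kernel gives $|\Gamma_j''v|\le C_Nn^{-Nj}(1+|y|+|t|)^{-N}$ for all $N$. For $A$ large, we get $\eta_j\tau_jI(\Gamma_j''v)\le Cn^{-j}$. This proves (2).

We fix $n$ so large that $\theta n^\gamma\le n^{-\ell s}$.

*Step three: cutting away the support.* Fix a large $j_0$. Cover $\operatorname{supp}g$ by finitely many discs of radii $r_k\le n^{-\ell(j_0+1)}$. Let $N_j$ be the number of those with $n^{-\ell(j+1)}<r_k\le n^{-\ell j}$.

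There are $\rho_j$-regular functions $0\le\zeta_j\le1$ which vanish on these $N_j$ discs, and such that $1-\zeta_j$ is supported in $N_j$ boxes of size $C\rho_j\times C\rho_j^\ell$. One obtains them by mollifying an indicator function. The $\rho_j$ decrease geometrically. Hence the products $\zeta_{j_0+1}\cdots\zeta_j$ are $\rho_j$-regular, uniformly in $j$, $j_0$ and the covering.

Put $g_j=\zeta_{j_0+1}\cdots\zeta_j\,g$. Then $g_{j_0}=g$, and $g_j=0$ for large $j$.

Since $g$ has order at most one, $|\Pi_j(g_{j-1}-g_j)|\le Cn^{(2\ell+1)j}$. This bound comes with a factor decaying rapidly away from the $N_j$ boxes, at the scale $\eta_j^{-1}\times\tau_j^{-1}$. Therefore
$$S_j(g_{j-1}-g_j)\le CN_j\,n^{(2\ell+1)\sigma j}(1+\eta_j\rho_j)(1+\tau_j\rho_j^\ell)\le CN_jn^{\gamma j}.$$
Together with (2) and subadditivity, this gives
$$\theta^jS_j(g_j)\le\theta^{j+1}S_{j+1}(g_{j+1})+CN_{j+1}n^{-\ell s(j+1)}+C\theta^jn^{-j}.$$
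Summing over $j\ge j_0$, we find
$$\theta^{j_0}S_{j_0}(g)\le C\sum r_k^s+C\theta^{j_0}n^{-j_0}.$$

The covering can be chosen with $\sum r_k^s$ arbitrarily small. Hence $S_{j_0}(g)\le Cn^{-j_0}$ for all large $j_0$. By Lemma 4.2(i), $\Pi_{j_0}g\to0$ uniformly. So $g=0$, a contradiction. $\square$

This completes the proof of Theorem 1.1(a).

## 5. Non-removable singularities

For even $\ell$, Theorem 1.1(b) is shown by $f=1/z$ on $\{\operatorname{Im}w=|z|^\ell\}\subset\mathbb C^2$. For $\ell=\infty$ and $p>1$, use $1/z$ on $\mathbb C\times\mathbb R$. All remaining examples come from one construction.

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $M=\{|x|<\frac13\}\times\mathbb T^n$, with coordinates $(x,s)$. Put
$$\Sigma=\{x=0\},\qquad L_0=\partial_x-i\sum_{j=1}^n\phi_j'(x)\,\partial_{s_j},\qquad Z_j=s_j+i\phi_j(x),$$
so that $L_0Z_j=0$. We treat two situations, each with its *admissible* exponents $\beta_1,\dots,\beta_n\in(0,1)$.

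**(A)** Here $n=2$, $\phi_1=x$, $\phi_2=x^\ell$ with $\ell\ge3$ odd, and $1\le p<2$. Admissible means $\beta_1>1/\ell$ and $(1-\beta_2)(p-1)<1/\ell$.

**(B)** Here $n\ge2$, $\phi_j=\operatorname{sgn}(x)\exp(-|\log|x||^j)$, and $p=1$. All exponents are admissible.

In both situations $\phi_1=x$, $|\phi_j|\le|x|$, and $\phi_j$ has the sign of $x$. Let $\alpha$ be the infimum of $\sum\beta_j$ over admissible exponents. It equals $\alpha_\ell(p)$ in (A) and $0$ in (B).

**Theorem 5.1.** *There are a smooth vector field $L$, a compact set $E\subset\Sigma$ with $\dim E\le\alpha$, and $f\in L^p(M)$, such that $Lf$ is nonzero and supported in $E$. The difference $L-L_0$ involves only the $\partial_{s_j}$, is flat on $\Sigma$, and can be made arbitrarily small in $C^\infty$.*

*Proof.* We first solve $L_0u=e$ off a thin set, with $e$ smooth. Then we absorb $e$ into the coefficients, as in the classical counterexamples of Pliś and Cohen to uniqueness in the Cauchy problem. We use the weight
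$$w(x)=\exp\big(-|\log|x||^{n+1}\big).$$

*Step one: combs and their extensions.* Call a function $b$ on $\mathbb T$ Gevrey if its Fourier coefficients satisfy $|b_\xi|\le Ce^{-c|\xi|^{1/2}}$. These functions form an algebra. With $\psi$ as in section 4, define the almost analytic extension
$$\tilde b(s+iv)=\sum_{\xi\in\mathbb Z}b_\xi\,e^{i\xi(s+iv)}\psi(\xi v).$$
Only frequencies $|\xi|\ge1/|v|$ occur in $\bar\partial\tilde b$. So all derivatives of $\bar\partial\tilde b$ are $O(e^{-c|v|^{-1/2}})$. Also $\|\tilde b(\cdot+iv)\|_p\le C\|b\|_p$, because the multiplier has a kernel with bounded $L^1$ norm.

Fix $\vartheta\geq0$ supported in $[-1,1]$, with integral $1$ and $|\hat\vartheta(\xi)|\le Ce^{-c|\xi|^{1/2}}$. For large $\mu$ and $\nu=\lceil\mu^\beta\rceil$, consider the comb
$$m(s)=\frac{2\pi\mu}{\nu}\sum_{k\in\mathbb Z}\vartheta\big(\mu(s-2\pi k/\nu)\big)=1+m^+(s)+m^-(s).$$
Here $m^\pm$ collect the positive and the negative frequencies, which are multiples of $\nu$. We have $\|m\|_p^p\le C(\mu/\nu)^{p-1}$. Each derivative of $\tilde m$ is $O(\mu^C)$, and each derivative of $\bar\partial\tilde m$ is $O(\mu^Ce^{-c|\mu v|^{-1/2}})$.

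The functions $m^\pm$ extend holomorphically to $\pm v\ge0$, with derivatives $O(\mu^Ce^{-\nu|v|})$. Moreover
$$\int_{\mathbb T}|m^\pm(s+iv)|^p\,ds\le C(\log\mu)\,(\nu|v|+\nu/\mu)^{1-p}e^{-\nu|v|/2}. \tag{3}$$
Indeed, for $\nu|v|\ge1$ we have $|m^\pm|\le Ce^{-\nu|v|}$. For $\nu|v|\le1$, direct summation and summation by parts give
$$|m^\pm|\le C\big(\operatorname{dist}(\nu s,2\pi\mathbb Z)+\nu|v|+\nu/\mu\big)^{-1}.$$

*Step two: concentrating a source on $\Sigma$.* Let $a=\prod a_j(s_j)$ with $a_j$ Gevrey, and fix admissible exponents. Let $m_j$ be the comb with parameters $\mu$ and $\nu_j=\lceil\mu^{\beta_j}\rceil$. Put $a'=a\prod m_j(s_j)$.

We claim that there are $u$, smooth off $\Sigma$, and $e\in C^\infty(M)$ such that
$$L_0u=(a'-a)\,\delta(x)+e,$$
and such that, as $\mu\to\infty$,
$$\|u\|_p\to0,\qquad\sup_{x\ne0}w\,|Du|\to0,\qquad\sup_{x\ne0}w^{-N}|De|\to0 \tag{4}$$
for every $N$ and every partial derivative $D$ of any order.

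Put $u=\sum u_j$, where
$$u_j=\pm\,G_j\,m_j^\pm(Z_j)\quad\text{for }\pm x>0,\qquad G_j=\prod_k\tilde a_k(Z_k)\prod_{k>j}\tilde m_k(Z_k).$$
The jump of $u_j$ across $\Sigma$ is $a\,(m_j-1)\prod_{k>j}m_k$. These jumps add up to $a'-a$. Off $\Sigma$ we have $L_0u_j=\pm(L_0G_j)\,m_j^\pm(Z_j)$. This is flat on $\Sigma$, and the sum over $j$ is $e$.

Let $J_j=\{x:\nu_j|\phi_j(x)|\le\mu^\epsilon\}$. If $\epsilon>0$ is small and $\mu$ is large, then on $J_j$
$$|\log|x||\ge c(\log\mu)^{1/n},\qquad|\phi_k(x)|\le\mu^{-1-\epsilon}\quad(k>j).$$
In (A) the second inequality uses $\beta_1>1/\ell$. In (B) it holds because $\phi_k$ vanishes faster than every power of $\phi_j$.

Consequently, on $J_j$ the weight $w$ is smaller than every power of $1/\mu$, and $\mu|\phi_k|\le|x|^{\epsilon/2}$ for $k>j$. So there
$$|Du_j|\le C\mu^C,\qquad |DL_0u_j|\le C\mu^Ce^{-c|x|^{-\epsilon/4}}\le C_N\,\mu^Cw^{N+1}.$$
Outside $J_j$ we have $|x|\ge1/\mu$, hence $1/w\le\exp((\log\mu)^{n+1})$. There all derivatives of $u_j$ are $O(\mu^Ce^{-\mu^\epsilon})$. This proves the last two assertions of (4).

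For the first assertion we use (3). In (B),
$$\|u_j\|_1\le C(\log\mu)\big(|J_j|+e^{-\mu^\epsilon/2}\big),\qquad|J_j|\le2\exp\big(-c(\log\mu)^{1/n}\big).$$
In (A), substitute $\nu_2^{1/\ell}x$, respectively $\nu_1x$, as the variable of integration. Using $p<2$, we get
$$\|u_2\|_p^p\le C(\log\mu)^2\big(\mu^{-\beta_2/\ell}+\mu^{(1-\beta_2)(p-1)-1/\ell}\big),$$
$$\|u_1\|_p^p\le C(\log\mu)\,\mu^{(1-\beta_2)(p-1)-\beta_1}.$$
All these quantities tend to zero by admissibility. The claim is proved.

*Step three: iteration.* Start with $a^{(0)}=1$ and the indicator function $u^{(0)}$ of $\{x>0\}$, so that $L_0u^{(0)}=a^{(0)}\delta(x)$. Apply step two repeatedly, with admissible exponents whose sums tend to $\alpha$. This produces functions $a^{(k)}\ge0$ with decreasing supports, and corrections $u^{(k)},e^{(k)}$.

Choose the parameters $\mu_k\to\infty$ so fast that each quantity in (4) is summable over $k$. We can also ensure that the mean of $a^{(k)}$ stays above $\frac12$, because $\prod m_j\to1$ weakly as $\mu\to\infty$.

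Then $u=\sum u^{(k)}\in L^p(M)$ and $e=\sum e^{(k)}\in C^\infty(M)$ satisfy
$$L_0u=g+e,\qquad|Du|\le C_D/w,\qquad|De|\le C_{D,N}\,w^N, \tag{5}$$
the inequalities holding off $\Sigma$. Here $g=\lim a^{(k)}\delta(x)$ is a nonzero positive measure supported in $E=\{0\}\times\bigcap\operatorname{supp}a^{(k)}$.

The support of $a^{(k)}$ is covered by $\prod\nu_j$ cubes of side $2/\mu_k$. Hence $\dim E\le\alpha$.

*Step four: absorbing the error.* For $0<\varepsilon\le1$ and $c\in\mathbb C^n$ put
$$f=\varepsilon u+\sum c_je^{iZ_j}.$$
Then $\partial_{s_j}f=ie^{iZ_j}(\varepsilon U_j+c_j)$, where $U_j=-ie^{-iZ_j}\partial_{s_j}u$. We want a lower bound for this gradient.

The set $\{2^{-k-1}\le w\le2^{-k}\}$ consists of at most two slabs. By (5), $U$ is Lipschitz on each slab with constant $C2^k$. Cover each slab by $Cr^{-n-1}$ sets of diameter $r=\kappa2^{-(2n+1)k}$. Since $n\ge2$, the $2^kr$-neighborhood of its image under $-\varepsilon U$ has volume in $\mathbb C^n$ at most
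$$Cr^{-n-1}(2^kr)^{2n}\le C\kappa2^{-k}.$$
For $\kappa$ small, independently of $\varepsilon$, these neighborhoods do not cover the unit ball. So we can choose $|c|\le1$ such that
$$|\nabla_sf|\ge\kappa'w^{2n}\quad\text{off }\Sigma,$$
with $\kappa'>0$ independent of $\varepsilon$.

Define
$$L=L_0+B\cdot\nabla_s,\qquad B=-\varepsilon\, e\,\frac{\overline{\nabla_sf}}{|\nabla_sf|^2}.$$
By (5), every derivative of $B$ is $O(\varepsilon w^N)$ for all $N$. So $B$ extends smoothly by zero across $\Sigma$, is flat there, and is small with $\varepsilon$.

On every slice $x=\text{const}\ne0$ we have $B\cdot\nabla_sf=-\varepsilon e$. Since $f\in L^1$, Fubini's theorem gives the same identity for distributions on $M$. Thus $Lf=\varepsilon g$. $\square$

*Proof of Theorems 1.1(b) and 1.3.* For small $\varepsilon$, the fields $L,\overline L$ are independent. So $L$ defines a CR structure, and $E$ is not $L^p$-removable for it.

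By flatness, the points of $\Sigma$ have type $\ell$ in (A), and infinite type in (B) with $n=2$. This gives Theorem 1.1(b), since part (a) forces $\dim E=\alpha$.

For Theorem 1.3(a), use (A) with $\ell=3$, where $\alpha=(5-q)/3$ because $q\le4$. Multiply $M$ and $E$ by $\mathbb C^{m-1}\times\mathbb R^{d-2m-1}$. The resulting set has dimension $(5-q)/3+d-3=d-(q+4)/3$.

For Theorem 1.3(b), use (B) with $n=d-1$. It remains to check minimality. The functions $\phi_2'',\dots,\phi_n''$ are real analytic and linearly independent on $(0,\frac13)$, so their Wronskian is nonzero at some $x_0$. Hence the brackets of the real and imaginary parts of $L_0$ span the tangent space on thin slabs around $x=\pm x_0$. The same holds for $L$ when $\varepsilon$ is small. By Chow's theorem, each slab lies in one orbit of $M\setminus E$.

Since $(\operatorname{Re}L)x=1$, the flow of $\operatorname{Re}L$ joins every point to one of the slabs without crossing $\Sigma$. It also joins the two slabs through any point of $\Sigma\setminus E$. So $M$ and $M\setminus E$ are globally minimal. $\square$

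**Remark 5.2.** In (A), the field $L_0$ is the CR field of the real algebraic hypersurface $\{\operatorname{Im}Z_2=(\operatorname{Im}Z_1)^\ell\}$. By (5), the equation $L_0u=e$ with smooth $e$ has a non-removable singularity of dimension less than one. So even on embedded manifolds, the theorem of [MP1] does not extend to the inhomogeneous equation.
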